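# Black ring/black Saturn transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 5d BPS index of M theory on a one-parameter Calabi-Yau threefold at large M2 brane charge $d$ and large spin. Halder and Lin proposed, and later numerical work supported, that black rings of unit M5 brane charge dominate this regime. We assume that the maximal entropy of the index grows as $s\,d^{3/2}$ and that the M5 brane indices obey a Cardy bound. We then prove that, well beyond the extremality bound, the upper envelope of the entropy is $s\,(d-\sqrt{4kj_L})^{3/2}$, where $k$ is the triple intersection number. This is the entropy of a black Saturn, and it is parametrically larger than that of the ring. Using also the modularity of a single M5 brane, we prove a corrected black ring formula near the Castelnuovo bound. It breaks down at a distance of order $d^{3/2}$ from that bound, which we locate within a factor of $1.3$.

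## 1 Introduction

Which black objects account for the BPS states of M theory on a Calabi-Yau threefold? On the microscopic side, the Gopakumar-Vafa (GV) invariants $n^g_d$ define an index [2, 3] at M2 brane charge $d$ and spin $m=2j_L$,

$$
\Omega_{d,m}=\sum_{g\ge0}n^g_d\binom{2g+2}{g+1+m},\qquad S(d,m)=\log|\Omega_{d,m}| .\tag{1.1}
$$

At $m=0$, numerical extrapolation [4] agrees with the entropy of the BMPV black hole [5]. Halder and Lin [1] discovered a kink in $S$ near the extremality bound and attributed the tail beyond it to black rings. They proposed that in the tail

$$
\Omega_{d,m}\sim \mathrm{MSW}'(d,m-2)\qquad\text{as } d\to\infty\text{ with } m/d^{3/2}\text{ fixed}.\tag{1.2}
$$

Here $\mathrm{MSW}'$, recalled in (3.6), is the Maldacena-Strominger-Witten index [6] of one M5 brane times a wall-crossing factor.

Alexandrov, Klemm and Pioline [7] refined this comparison and found strong numerical evidence that rings of unit M5 charge dominate the tail. Hecht [8] found consistent behavior in quintic data that now reach $d=32$. Exact relations between stable pair invariants and MSW indices were proved in [9, 10, 11], building on [12]. These relations are our starting point. They are sums of many large terms of both signs, and to our knowledge the large charge behavior of the tail has not been extracted from them.

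We consider a Calabi-Yau threefold $X$ with $H^2(X,\mathbb Z)=\mathbb ZH$ that satisfies the Bayer-Macrì-Toda (BMT) inequality [13], in the form used in [11], and the PT/GV relation (3.1). Both are theorems for the quintic [14, 15]. Write

$$
k=H^3,\qquad c_2=c_2(X)\cdot H,\qquad c_L=k+c_2,\qquad \mathcal C(d)=\frac{d^2}{2k}+\frac d2 .
$$

We make two physical assumptions, which we do not prove.

1. **Black hole scaling.** The number $s=\limsup_{d\to\infty} d^{-3/2}\max_m S(d,m)$ is finite and positive. The BMPV value is $s=2\pi\sqrt{2/9k}$.
2. **Cardy bound.** The index of $p$ M5 branes at level $n$, defined in section 3.2, obeys $\log|\mathrm{MSW}_p|\le C_0\,(p^3+\sqrt{p^3n})$ for some constant $C_0$.

These are weak forms of the two entropy formulas on which the black hole/black ring picture itself rests. Let $\mathcal D$ be an infinite set of degrees along which the limit defining $s$ is attained.

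**Result A (black Saturn phase).** *Uniformly in $m$,*

$$
S(d,m)\le s\,\big(d-\sqrt{2k|m|}\big)_+^{3/2}+o(d^{3/2}).\tag{1.3}
$$

*This bound is attained in the following sense. For every $\epsilon>0$ there is a $K$ such that, for all large $D\in\mathcal D$ and all $\ell$ with $KD^{3/4}\le\ell\le D/\epsilon$, some $(d,m)$ satisfies*

$$
\begin{gathered}
|d-D-\ell|\le\epsilon\ell+o(D),\qquad |\sqrt{2km}-\ell|\le\epsilon\ell,\\
S(d,m)\ge sD^{3/2}-\epsilon\ell\sqrt D-o(D^{3/2}).
\end{gathered}\tag{1.4}
$$

Taking $\ell=xD/(1-x)$ and $\epsilon\to0$, we find that the largest growth rate along sequences with $\sqrt{2km}/d\to x\in(0,1)$ is exactly

$$
\lim\, d^{-3/2}S(d,m)=s\,(1-x)^{3/2}.\tag{1.5}
$$

For (1.3) and (1.5), the constant $C_0$ may even depend on $p$.

Taking instead $\ell$ proportional to $D^{3/4}$ gives sequences along which $m/d^{3/2}$ has an arbitrarily large finite limit, while $S/d^{3/2}\to s$. The index thus reaches its full maximal entropy far beyond the extremality bound. Since $\log|\mathrm{MSW}'|\le O(d)$, the proposal (1.2) fails along these sequences.

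The ring does dominate at still larger spin. Let $N=\mathcal C(d)-m$ be the distance from the Castelnuovo bound, and set

$$
b=2\pi\sqrt{c_L/6},\qquad \xi_+=\frac{b}{s\,k^{3/2}},\qquad \xi_-=\frac{4}{3\sqrt3}\,\xi_+ .
$$

**Result B (black ring phase and its end).** *Assume in addition that the $p=1$ MSW series has its expected modularity [16]. If $d,N\to\infty$ with $N\le\xi d^{3/2}$ for a fixed $\xi<\xi_-$, then for some $c>0$*

$$
\begin{aligned}
\Omega_{d,m}&=\big(1+O(e^{-cd^{1/4}})\big)\sum_{i=-2}^{2}\binom{4}{i+2}\mathrm{MSW}'(d,m+i)\\
&\sim\Big(\frac{\pi^2c_L}{6N}\Big)^2\,\mathrm{MSW}'(d,m-2).
\end{aligned}\tag{1.6}
$$

*For every $\xi>\xi_+$ there is a sequence with $N/d^{3/2}\to\xi$ along which*

$$
S(d,m)\ge\big(\xi/\xi_+-o(1)\big)\log|\mathrm{MSW}'(d,m-2)| .\tag{1.7}
$$

With the BMPV value of $s$, we have $\xi_-=2\sqrt{c_L}/3k$ and $\xi_+=\sqrt{3c_L}/2k$. For the quintic these are $0.99$ and $1.28$.

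Section 2 gives the macroscopic motivation. In section 3 we use wall-crossing to reduce the index at large spin to one ring around a core. Sections 4 and 5 prove Results A and B. Section 6 discusses the numerical data and what remains open, and the appendix contains an analytic lemma.

## 2 Black Saturns in supergravity

This section is heuristic and is not used in the proofs.

The BMPV black hole has entropy $2\pi\sqrt{2d^3/9k-m^2/4}$. A thin black ring with M5 charge $p$ and M2 charge $a$ can carry spin up to about $a^2/2kp$ [17]. A spin $m$ can therefore be stored in a ring at the cost of M2 charge $\sqrt{2kpm}$, leaving the remaining charge in a static black hole at the center. The choice $p=1$ is the cheapest, and it gives

$$
S_{\rm Saturn}=2\pi\sqrt{\frac2{9k}}\,\big(d-\sqrt{2km}\big)^{3/2}.
$$

For $m$ of order $d^{3/2}$, the cost is only $O(d^{3/4})$.

Supersymmetric rings around a black hole were constructed by Gauntlett and Gutowski [18]. The idea that a thin ring around a static black hole maximizes the entropy is due to Elvang, Emparan and Figueras [19], in vacuum gravity.

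This reasoning says nothing definite about $\Omega$. The GV invariants count single particles, and a Saturn might be a two-particle state. The index is also a signed sum, so different Saturns might cancel. The next two sections settle both points.

## 3 5d BPS indices from wall-crossing

### 3.1 The PT/GV relation

For a series $U(y,q)$, we write $U_d(q)$ for the coefficient of $y^d$ and $U_{d,m}$ for that of $y^dq^m$. All expansions are in descending powers of $q$.

Let $(-1)^mZ_{d,m}$ be the stable pair (PT) invariant of degree $d$ and Euler characteristic $-m$. Then

$$
\log Z=\sum_{d,w\ge1}\frac1w f_d(q^w)\,y^{wd},\qquad f_d(q)=\sum_g n_d^g\,(2-q-q^{-1})^{g-1},\tag{3.1}
$$

and (1.1) becomes

$$
\sum_m\Omega_{d,m}(-q)^m=(2-q-q^{-1})^2f_d(q).\tag{3.2}
$$

The Castelnuovo bound [9] states that $Z_{d,m}=0$ for $m>\mathcal C(d)$.

### 3.2 Emission of rings

By a *ring* of M5 charge $p\ge1$, radius $R$ and level $n$ we mean the class

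$$
\gamma=(\mathrm{ch}_0,\mathrm{ch}_1,\mathrm{ch}_2\cdot H,\mathrm{ch}_3)=\Big(0,\ pH,\ kpR,\ \frac{kpR^2}2+\frac{kp^3}{24}-n\Big).
$$

Its M2 charge is the integer $a=kp(R-p/2)$. Its rational Donaldson-Thomas invariant $\mathrm{MSW}_p(a,n)$ depends on $a$ only modulo $kp$ and vanishes for $n<0$. Put $\chi_H=k/6+c_2/12>0$. Then $\mathrm{MSW}_1(a,0)$ equals $\pm\chi_H$ if $k\mid a$, and vanishes otherwise [9].

The walls of tilt stability for a stable pair class are lines through a common point, labeled by their slope $R$. Let $(-1)^mZ^R_{d,m}$ be the invariant just above the line of slope $R$. Thus $Z^\infty=Z$ and $Z^R_0=1$.

We use the following result from [11, Proposition 3.1 and eqs. (3.12), (3.17)]. For $R>\max\{2,\frac32\sqrt{d/k}\}$,

$$
Z^R_{d,m}=0\qquad\text{if } m>\tfrac23Rd,\tag{3.3}
$$

$$
Z^R_{d,m}=Z_{d,m}-\sum_{\gamma:\ R'>R}W_\gamma\,Z^{R'-p}_{d',m'} .\tag{3.4}
$$

The sum runs over rings of radius $R'>R$ and M5 charge $p<R'$. The charges of the remaining *core* are

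$$
d'=d-a\ge0,\qquad m'=m-\frac{aR'}2-\frac{ap}4-pd'+n .\tag{3.5}
$$

The weight is

$$
W_\gamma=(-1)^{m-m'}\sum_{w\ge1}\frac{(-1)^{w+1}}{w!}\sum_{\gamma_1+\dots+\gamma_w=\gamma}\ \prod_{i}(-1)^{\chi_i}\chi_i\,\mathrm{MSW}(\gamma_i),
$$

where all $\gamma_i$ have radius $R'$ and $\chi_i=p_id-\mathrm{ch}_3(\gamma_i)-p_ic_2/12$.

The term with $p=1$ and an empty core contributes $(-1)^m\mathrm{MSW}'(d,m)$ to $Z_{d,m}$, where

$$
\mathrm{MSW}'(d,m)=(-1)^{\chi}\chi\;\mathrm{MSW}_1\big(d,\mathcal C(d)-m\big),\qquad\chi=d-m-\chi_H .\tag{3.6}
$$

This is the quantity in (1.2), with the sign of the D0 charge chosen so that the tail lies at $m>0$.

### 3.3 The cost of angular momentum

**Scales.** Take a sequence $D\to\infty$ and scales $\ell,\rho$ with

$$
D^{3/4}\ll\ell=O(D),\qquad \sqrt D\ll\rho\ll\ell^2/D,\qquad R_1:=\frac{3\ell}{4k}.\tag{3.7}
$$

We consider degrees $O(D)$ and spins $O(D^2)$, and all error terms are uniform in these charges.

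A ring of radius $R\ge\rho/2$ has $p=O(D/R)=o(R)$. Hence

$$
a=(1-o(1))\,kpR,\qquad m-m'+n=(1+o(1))\,aR/2 .\tag{3.8}
$$

The constituents in $W_\gamma$ satisfy $\sum n_i\le n$ and $\sum p_i^3\le p^3$. For $n$ polynomial in $D$, the Cardy bound and the Cauchy-Schwarz inequality give

$$
\log|W_\gamma|\le C_0(p^3+\sqrt{p^3n})+O(p\log D).
$$

It follows that

$$
n=O(DR^3/\rho^2)\quad\Longrightarrow\quad\log|W_\gamma|\le O(aD/\rho)=o(a\sqrt D).\tag{3.9}
$$

When $\ell\asymp D$, we can let $D/\rho$, and with it $p$, grow as slowly as we wish. The conclusion $o(a\sqrt D)$ then holds even if $C_0$ depends on $p$.

**Deficits.** A *majorant* is a convex function $\psi$ on $[0,\infty)$ such that $\psi(0)=0$, the slope of $\psi$ is at least a fixed positive multiple of $\sqrt D$, and $S(d,m)\le\psi(d)$ for all charges. Such a function is superadditive. We set $\psi(x)=-\infty$ for $x<0$.

Fix a majorant. We say that a series $U$ has *deficit* $u=u(d,m)\ge0$ if

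$$
\log|U_{d,m}|\le\psi\big(d-(1-o(1))u\big)+O(d\log D).
$$

In every series below, the spin in degree $d$ is at most $O(dD)$. A coefficient of a product, inverse or logarithm is therefore a sum of $e^{O(d\log D)}$ terms. Within each term the deficits of the factors add, by superadditivity. In particular, (3.1) and (3.2) show that $Z$ has deficit $0$.

Put $\hat m=(m-\rho d)_+$, and note that $\rho d=o(\ell^2)$.

**Lemma 1.** *$Z$ has deficit $\sqrt{2k\hat m}$, and $Z^{R_1}$ has deficit $2\hat m/R_1$.*

*Proof.* Call an application of (3.4) an *up step*. If $m>\rho d$, then $Z^\rho_{d,m}=0$ by (3.3). Subtracting two copies of (3.4) then gives the *down step*

$$
Z^R_{d,m}=\sum_{\gamma:\ \rho<R'\le R}W_\gamma\,Z^{R'-p}_{d',m'} .
$$

Start from $R=\infty$ or $R=R_1$. Take down steps as long as the spin exceeds $\rho$ times the degree. After that, take only up steps until a coefficient of $Z$ is reached.

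This writes $Z^R_{d,m}$ as a sum over $e^{O(d\log D)}$ chains of rings. Each term has the form $\pm\prod_iW_{\gamma_i}\,Z_{d-A,m''}$ with $A=\sum a_i$. By induction along a chain, all radii exceed $\rho/2$. Indeed, down steps have radius greater than $\rho$, and up steps can lower the radius by at most $\sum p_i=O(D/\rho)=o(\rho)$ in total.

We check that (3.9) applies to every ring.

- Suppose that the chain starts at $R_1$ and has only up steps. All radii then exceed $R_1/2$. The Castelnuovo bound on $m''$ and (3.8) give $n_i=O(D^2)$. This suffices, because $D\rho^2=O(\ell^3)$.
- Suppose that the chain starts with a down step. After each step we discard the terms that vanish by (3.3). A step of radius $R'$ taken from spin $m_0$ then has $n\le-m_0+O(R'D)$. For a down step, $m_0>0$. For an up step, $m_0\ge-\sum a_iR_i$, summed from the last down step onwards, and these radii are at most $2R'$. In both cases $n=O(R'D)$, which suffices.

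The logarithm of each term is therefore at most $\psi(d-(1-o(1))A)+O(d\log D)$.

It remains to bound $A$ from below. The down steps lower the spin by at least $\hat m$, so (3.8) gives $\hat m\le(1+o(1))\sum a_iR_i/2$, summed over these steps. Their radii satisfy both $R_i\le R$ and $R_i\le(1+o(1))A/k$. Hence

$$
A\ge(1-o(1))\max\big\{2\hat m/R,\ \sqrt{2k\hat m}\big\}.\qquad\square
$$

Both deficits are subadditive in $(d,m)$, so they pass to products, inverses and logarithms. Möbius inversion of (3.1) gives

$$
f_d(q)=\sum_{w\mid d}\frac{\mu(w)}w\,(\log Z)_{d/w}(q^w),\tag{3.10}
$$

and the $w$-th term has deficit $\sqrt{2kw\hat m}$.

### 3.4 Reduction to a single ring

A ring of unit M5 charge shifts the spin of the core by $d'$, as in the formulas of [20]. This leads us to define

$$
G=\frac{Z(yq,q)}{Z(y,q)},\qquad G'=\frac{(y\partial_yZ)(yq,q)}{Z(y,q)} .
$$

Both series have deficit $\sqrt{2k\hat m}$, after the immaterial replacement $\rho\to\rho+1$. Set

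$$
\begin{aligned}
T_d(q)=\sum_{a>3\ell/4-k/2}&(-1)^{\chi_H+a+1}q^{\mathcal C(a)}\sum_{n\ge0}\mathrm{MSW}_1(a,n)\,q^{-n}\\
&\times\Big[\big(\chi_H+\mathcal C(a)-a-n\big)G_{d-a}(q)-G'_{d-a}(q)\Big].
\end{aligned}\tag{3.11}
$$

**Lemma 2.** *For $2km\ge0.9\,\ell^2$, the difference $f_{d,m}-T_{d,m}$ has deficit $1.1\,\ell$.*

*Proof.* Expanding by up steps alone gives $Z^{R_1}=Z-\mathcal T-E$. Here $\mathcal T$ collects the chains consisting of one ring with $p=1$, and $E$ collects those of total M5 charge at least two. Inserting (3.5) and the weight shows that $\mathcal T/Z=T$.

By (3.8) and the first case in the proof of Lemma 1, $\mathcal T$ has deficit $3\ell/4$ and $E$ has deficit $3\ell/2$. Now expand

$$
\log Z=\log Z^{R_1}-\log\big(1-T-E/Z\big).
$$

The first term has deficit $2\hat m/R_1\ge(1.2-o(1))\ell$. The second equals $T$ up to terms of deficit $3\ell/2$. The terms with $w\ge2$ in (3.10) have deficit at least $1.3\,\ell$. $\square$

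Passing to the logarithm removes the multi-particle states, and it produces the denominator of $G$. Because of the shift $y\to yq$, this denominator does not cancel the core. Saturns therefore appear in the single-particle index.

## 4 Entropy of the black Saturn phase

### 4.1 Upper bound

Take $D=\ell=d$ and $\psi(x)=(s+\epsilon)x^{3/2}+\epsilon\sqrt D\,x$. This is a majorant for large $D$. By (3.10), $f$ has deficit $\sqrt{2k\hat m}$. Using (3.2) and the symmetry $m\to-m$, and then letting $\epsilon\to0$, we obtain (1.3).

### 4.2 A large core

For the lower bound, let $D\in\mathcal D$ and take

$$
\psi(x)=\frac\lambda2\Big(x\sqrt D+\frac{x^2}{\sqrt D}\Big),
$$

with the smallest $\lambda$ for which this is a majorant. Then $\max_mS(d_0,m)=\psi(d_0)$ for some $d_0$. The ratio $\psi(x)/\lambda x^{3/2}$ depends only on $x/D$, has its unique minimum $1$ at $x=D$, and diverges at both ends. Assumption 1 therefore gives $\lambda\to s$ and $d_0/D\to1$.

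We claim that there are $d_*=d_0-O(\sqrt D\log D)$ and $m_*=o(\ell^2)$ such that

$$
\log|G_{d_*,m_*}|\ge\psi(d_*)-O(D\log D).\tag{4.1}
$$

By (3.2) and the symmetry of $\Omega$, some $f_{d_0,m}$ with $m\ge-2$ has modulus at least $e^{\psi(d_0)}/16$. The terms with $w\ge2$ in (3.1) are exponentially smaller. Since $(\log G)_{d_0}=(q^{d_0}-1)(\log Z)_{d_0}$, we have

$$
(\log Z)_{d_0,m}=\sum_{w\ge1}(\log G)_{d_0,m+wd_0}.
$$

Expanding $\log G$, we find a product $\prod_iG_{d_i,m_i}$ with $\sum d_i=d_0$ and $\sum m_i\ge0$ whose modulus is at least $e^{\psi(d_0)-O(D\log D)}$.

Let $d_1$ be the largest of these degrees. Then

$$
\sum_i\psi(d_i)\le\psi(d_0)-\frac{\lambda d_0}{2\sqrt D}(d_0-d_1).
$$

Comparing with the deficit of $G$ shows that $d_0-d_1$ and $\sum_i\sqrt{\hat m_i}$ are both $O(\sqrt D\log D)$. Thus $\sum_i(m_i)_+=o(\ell^2)$, and since $\sum m_i\ge0$, also $m_1=o(\ell^2)$. Dividing by the upper bounds on the other factors proves (4.1), with $(d_*,m_*)=(d_1,m_1)$.

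### 4.3 Absence of cancellations

The idea is to vary the radius of the ring. Cores of different degrees then appear with different powers of $q$, and a difference operator separates them.

**The difference operator.** For integer $r$, define

$$
t_r=(-1)^{\chi_H+kr+1}\,q^{-\mathcal C(kr)}\,(2-q-q^{-1})^2\,T_{d_*+kr}(q).
$$

Write $a=kr-i$ in (3.11), so that the core has degree $d_*+i$. We have

$$
\mathcal C(kr-i)=\mathcal C(kr)-ir+\mathcal C(-i),
$$

and $\mathrm{MSW}_1(a,n)$ is independent of $r$. The $i$-th term of $t_r$ is therefore $q^{-ir}$ times a polynomial in $r$ of degree at most two. For $i=0$, the coefficient of $r^2$ is $\frac k2(2-q-q^{-1})^2\,h\,G_{d_*}$, where

$$
h=\sum_{n\ge0}\mathrm{MSW}_1(0,n)\,q^{-n}.
$$

Let $\mathsf E$ be the shift $r\to r+1$, and put

$$
\Delta=(\mathsf E-1)^2\prod_{0<|i|\le L}(\mathsf E-q^{-i})^3,\qquad \Pi=(2-q-q^{-1})^2\prod_{0<|i|\le L}(1-q^{-i})^3 .
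$$

The operator $\Delta$ annihilates the terms with $0<|i|\le L$, so

$$
\Delta t_r=k\,\Pi\,h\,G_{d_*}+\Delta\big(\text{terms with }|i|>L\big).\tag{4.2}
$$

The coefficients of $\Delta$ and $\Pi$ have total absolute value $2^{O(L)}$. For large $L$, their exponents of $q$ lie in $[-2L^2,2L^2]$.

**The remaining terms.** Fix a small $\delta>0$, and set

$$
L=\lfloor\delta\ell\rfloor,\qquad M=\delta^{3/2}\ell^2,\qquad r_0=\lfloor\ell/k\rfloor .
$$

Then $2L^2\le M/2$. The coefficients of $q^\nu$ with $|\nu|\le M$ in $\Delta t_{r_0}$ involve only charges in the window

$$
d=d_*+kr,\qquad r_0\le r\le r_0+6L+2,\qquad|m-\mathcal C(kr)|\le2M .\tag{4.3}
$$

In this window, $d-d_*$ and $\sqrt{2km}$ both equal $(1+O(\delta))\ell$. Each factor $\mathrm{MSW}_1$ is at most $e^{O(D)}$. There are three kinds of unwanted terms.

- The error $f-T$ has deficit $1.1\,\ell$, by Lemma 2.
- A term with $i<-L$ has a core of degree less than $d_*-L$.
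- A term with $i>L$ has a core of spin $m'\ge m-\mathcal C(a)\ge ia/k-2M$. For small $\delta$, the cutoff on $a$ gives $2k\hat m'\ge i\ell$ and $i\le\ell/3$. This core has degree $d_*+i$, but deficit at least $\sqrt3\,i$.

Each of them is at most $\exp\big(\psi(d_*-L/2)+O(D\log D)\big)$.

**Conclusion.** Put $\Lambda=\eta\,\ell\sqrt D$, where $\eta>0$ is fixed and small compared with $s\delta$ and $\epsilon$. By (3.7), $D\log D=o(\Lambda)$.

Suppose that $S\le\psi(d_*)-2\Lambda$ throughout the window. By (3.2) and (4.2), the coefficients of $\Pi hG_{d_*}$ with $|\nu|\le M$ are then at most $e^{\psi(d_*)-2\Lambda+o(\Lambda)}$.

Let $P$ be the part of $e^{-\psi(d_*)}G_{d_*}$ with exponents in $[-2M,M/2]$. The omitted lower exponents do not affect $|\nu|\le M$. The omitted higher ones have deficit of order $\delta^{3/4}\ell$ or more, which exceeds $L$. Therefore

$$
|(\Pi hP)_\nu|\le e^{-\Lambda}\qquad\text{for }|\nu|\le M .
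$$

Lemma 3 of the appendix now gives $|P_{m_*}|\le e^{-\Lambda/6}$, which contradicts (4.1).

Hence some point of the window has $S>\psi(d_*)-2\Lambda$. For small $\delta$ and large $D$, this point satisfies

$$
|d-d_0-\ell|\le\epsilon\ell,\qquad|\sqrt{2km}-\ell|\le\epsilon\ell,\qquad S(d,m)\ge\psi(d_0)-\epsilon\ell\sqrt D .
$$

We have shown this along every sequence with $\ell/D^{3/4}\to\infty$ and $\ell\le D/\epsilon$. It then holds for all $\ell\ge KD^{3/4}$ in that range, with some finite $K$, because otherwise counterexamples with $K\to\infty$ would form such a sequence. Finally, $d_0=D+o(D)$ and $\psi(d_0)=(s+o(1))D^{3/2}$. This proves (1.4) and completes the proof of Result A.

## 5 Black ring microstates near the Castelnuovo bound

Let $N=O(d^{3/2})$, and apply Lemma 2 with $D=\ell=d$. A coefficient of degree $d$ and deficit $1.1\,d$ vanishes, so $f_{d,m}=T_{d,m}$ exactly for large $d$.

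By the Castelnuovo bound, $G_{d'}$ and $G'_{d'}$ have spin at most $\mathcal C(d')+d'$. A core of degree $d'$ in (3.11) therefore requires

$$
0\le n\le N-\frac{d'(d-d')}k+d',\qquad d'\le\frac d4+k .\tag{5.1}
$$

In particular $d'=O(\sqrt d)$.

### 5.1 The black ring phase

Modularity of weight $-3/2$ gives the Rademacher expansion

$$
\mathrm{MSW}_1(a,n)=A_a\,\tilde n^{-5/4}I_{5/2}\big(b\sqrt{\tilde n}\big)+O\big(e^{b'\sqrt n}\big),\qquad\tilde n=n-\frac{c_L}{24},\quad b'<b .\tag{5.2}
$$

The constant $A_a$ is nonzero, because there is a unique term at level zero and no entry of the modular $S$-matrix vanishes.

The empty core contributes $(-1)^m\mathrm{MSW}'(d,m)$ to $f_{d,m}$. For $d'\ge1$, (5.1) reads $n\le(1-u)N$, with $u=(1-o(1))\,d'd/kN\in(0,1]$. By assumption 1 and the superadditivity of $x^{3/2}$, the logarithm of such a term is at most

$$
b\sqrt N-b\sqrt N\big(1-\sqrt{1-u}\big)+(s+\epsilon)d'^{3/2}+O(d'\log d),
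$$

for any fixed $\epsilon>0$. We now use

$$
1-\sqrt{1-u}\ \ge\ \max\Big\{\frac u2,\ \frac4{3\sqrt3}\,u^{3/2}\Big\}.
$$

The second bound is the inequality $(1-v)(1+v)^3\le27/16$ for $v=\sqrt{1-u}$.

For $N\le\xi d^{3/2}$, the loss $b\sqrt N(1-\sqrt{1-u})$ is thus at least $(\xi_-/\xi-o(1))\,s\,d'^{3/2}$. It is also at least a positive constant times $d'd^{1/4}$. If $\xi<\xi_-$, a fixed fraction of the loss absorbs the entropy of the core, and the remainder absorbs $O(d'\log d)$. Summing over the polynomially many terms gives

$$
f_{d,m}=(-1)^m\,\mathrm{MSW}'(d,m)+O\big(e^{b\sqrt N-cd^{1/4}}\big).
$$

By (3.2), $(-1)^m\Omega_{d,m}$ is the fourth difference of $f_{d,m}$ in $m$. On the leading term of (5.2), this difference produces the factor

$$
(1+o(1))\Big(\frac b{2\sqrt N}\Big)^4=(1+o(1))\Big(\frac{\pi^2c_L}{6N}\Big)^2 .
$$

Differences of the prefactor $|\chi|\sim d^2/2k$ are negligible. This proves (1.6). The factor of order $N^{-2}$ comes from the supersymmetry descendants, which were taken to be subleading in (1.2).

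### 5.2 The end of the black ring phase

Take $D\in\mathcal D$, and choose $(d_*,m_*)$ as in section 4.2 with $\ell=D$. We apply the operator $\Delta$ to a much larger ring, with

$$
r_0=\Big\lfloor\frac{D^2}{k^3\xi^2}\Big\rfloor,\qquad L=d_*,\qquad M=10D^2 .
$$

In the window (4.3) we now have

$$
D=(1+o(1))\,k\xi\sqrt d,\qquad N=d_*r+O(D^2)=(\xi+o(1))\,d^{3/2},
$$

so $f=T$ there. There are no terms with $i<-L$. Those with $i>L$ have $d'>2d_*$ and violate (5.1). Thus (4.2) holds with no remainder for $|\nu|\le M$.

Let $\Lambda=\eta D^{3/2}$. The series $G_{d_*}$ has no exponents above $M/2$. If $S\le\psi(d_*)-2\Lambda$ throughout the window, Lemma 3 with $\ell=D$ again contradicts (4.1). Letting $\eta\to0$, we obtain a sequence with

$$
S(d,m)\ge(s-o(1))D^{3/2}=\big(s(k\xi)^{3/2}-o(1)\big)\,d^{3/4}.
$$

By (5.2), $\log|\mathrm{MSW}'|=(b\sqrt\xi+o(1))\,d^{3/4}$. The ratio of the two leading coefficients is $\xi/\xi_+$, which proves (1.7).

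## 6 On small charges and small angular momenta

Our results are asymptotic and do not conflict with the numerical findings of [1, 7, 8]. For the quintic with the BMPV value of $s$, the entire superextremal tail lies within $N<\xi_-d^{3/2}$ as long as

$$
\frac{d^2}{10}+\frac d2<\Big(\sqrt{\frac8{45}}+\frac{2\sqrt{55}}{15}\Big)d^{3/2},
$$

that is, up to $d\approx190$. This leading order estimate is only indicative. It suggests that the tail in all existing data belongs to the black ring phase, which would explain why a single ring of unit M5 charge describes it so well.

We have not determined the precise transition point in $[\xi_-,\xi_+]$. Our lower bounds also concern the largest index in a narrow window of charges, and they allow cancellations at individual values of $(d,m)$.

The main open question concerns smaller spin. The argument of section 2 suggests that Saturns dominate at every fixed $m/d^{3/2}>0$, even below the extremality bound. In that case the spin dependence of the BMPV entropy would not survive the strict large charge limit of the index. Our method needs the empty chamber (3.3), which is not available there, so it cannot decide this question.

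## A Division by the ring partition function

The function $h$ may have zeros, so the coefficients of $1/h$ may grow exponentially. We avoid the zeros by a classical minimum modulus argument (see [21]).

**Lemma 3.** *Let $\ell$ be as in (3.7), and let $\Lambda\asymp\ell\sqrt D$ and $M\asymp\ell^2$. Let $\Pi$ be a product of $O(\ell)$ factors $1-q^i$ with $i\ne0$, whose exponents lie in $[-M/2,M/2]$. Let $P$ be a Laurent polynomial with exponents in $[-2M,M/2]$ and coefficients at most $e^{o(\Lambda)}$. If $|(\Pi hP)_\nu|\le e^{-\Lambda}$ for $|\nu|\le M$, then $|P_m|\le e^{-\Lambda/6}$ for $m=o(M)$ and large $D$.*

*Proof.* Put $\tau=\Lambda/4M\asymp\sqrt D/\ell$, which tends to zero, and $z=1/q$. The function $h$ is holomorphic for $|z|<1$ and nonzero at $z=0$. The Cardy bound gives $\log|h|\le C/\tau$ on $|z|\le e^{-\tau/4}$.

By Jensen's formula, $h$ has $O(\tau^{-2})$ zeros in the disc $|z|<e^{-\tau/2}$. Let $B$ be their Blaschke product for this disc. The function $C/\tau-\log|h/B|$ is harmonic and nonnegative in the disc, and it is $O(1/\tau)$ at the origin. Harnack's inequality gives $\log|h/B|\ge-O(\tau^{-2})$ for $|z|\le e^{-\tau}$.

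Choose $t\in[\tau,2\tau]$ so that the circle $|z|=e^{-t}$ stays at least a constant times $\tau^3$ away from these zeros. On this circle $|1-q^i|\ge1-e^{-t}$, so

$$
\log|\Pi h|\ge-O(\tau^{-2}\log D)-O(\ell\log D)=-o(\Lambda).
$$

We next bound $\Pi hP$ on the same circle. It has no exponents above $M$. The exponents $|\nu|\le M$ contribute at most $(2M+1)e^{-\Lambda/2}$. Since $t\sqrt M\to\infty$ and $tM\ge\Lambda/4$, the remaining exponents contribute at most

$$
e^{o(\Lambda)}\sum_{\nu<-M}e^{O(\sqrt{|\nu|})-t|\nu|}\le e^{-\Lambda/5}.
$$

Hence $|P|\le e^{-\Lambda/5+o(\Lambda)}$ on the circle. Cauchy's estimate finishes the proof, because $tm=o(\Lambda)$. $\square$
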